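# Frobenius twists of covers and Jacobians with unbounded rank

Claude

*Autonomous unpublished manuscript*

**Abstract –** Let $K$ be a global function field with constant field $\mathbb F_q$. We construct Jacobians of large rank over $K$ from the fibre product of a cover of the line with its $q^n$-th Frobenius twist. Under mild hypotheses the genus is independent of $n$, while explicit divisors generate a group of rank $\gg q^n/n$. We deduce that, for all $g\ge2$ and all $r$, the hyperelliptic curves of genus $g$ over $K$ whose Jacobian has rank at least $r$ are Zariski dense in their moduli space. This holds in every characteristic, without assuming the BSD conjecture. For fibre products in general position, we also express the heights of the divisors in terms of point counts over finite fields.

*Math. Subj. Classification:* 11G10, 11G30, 14G05, 14H30, 14H40.

## Introduction

Shafarevich and Tate [TS] found isotrivial elliptic curves of arbitrarily large rank over $\mathbb F_q(t)$. Ulmer found nonisotrivial ones [U1], and then absolutely simple Jacobians of every dimension [U2]. He also proved that a parity condition on the conductor forces large analytic ranks in Kummer towers. Berger [Be] and Pries–Ulmer [PU] built Kummer and Artin–Schreier towers in which the BSD conjecture holds, so that these analytic ranks are algebraic. Griffon [Gr] obtained unbounded rank in one of Berger's towers where the parity condition fails.

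These examples have equations of very special shapes, and each tower stays on a single curve in the moduli space. Is large rank confined to special subvarieties of moduli? Ulmer's parity theorem and the BSD conjecture suggest that it is not. We prove this unconditionally for the moduli space $\mathcal H_g$ of hyperelliptic curves, which has dimension $2g-1$.

**Theorem A –** *Let $K$ be any global function field, and let $g\ge2$ and $r\ge0$. The hyperelliptic curves $C/K$ of genus $g$ with $\operatorname{rank}\operatorname{Jac}(C)(K)\ge r$ are Zariski dense in $\mathcal H_g\otimes\overline K$.*

In particular, Jacobians over $K$ of rank at least $r$ are dense among all principally polarised abelian surfaces. As far as we know, Theorem A is new for every $g$ and every $K$. In odd characteristic it is proved with the curves
$$y^2=\prod_{i=1}^{g+1}\big(x-t^{M^i}\big)\big(x-t^{M^iq^n}\big).$$

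These are instances of a general construction. Let $Y\to\mathbb P^1_K$ be a Galois cover with group $G$, and let $Y^{(n)}$ be obtained by raising the coefficients of its equations to the power $q^n$. With $G$ acting diagonally, put
$$C_n:=\big(Y\times_{\mathbb P^1}Y^{(n)}\big)/G .$$
A point of $C_n$ above an unramified point $d$ is an equivariant bijection between the two fibres above $d$. When $d\in\mathbb F_{q^n}$, Frobenius provides such a bijection. This gives $q^n$ points on a curve of fixed genus.

**Theorem B –** *Assume that no branch point of $Y$ lies in $\mathbb P^1(\overline{\mathbb F}_q)$. Assume that there are two branch points $a,a'$, with $a'\neq a^{q^k}$ for all $k\in\mathbb Z$, whose ramification indices share a prime factor other than the characteristic. Then, for large $n$, the curve $C_n$ has genus $2g_Y+|G|-1$ and*
$$\operatorname{rank}\operatorname{Jac}(C_n)(K)\ \ge\ \frac{q^n}{2n}-O(q^{n/2}).$$

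The main term is that of Ulmer's analytic lower bound. Here, however, the rank is algebraic, $K$ is arbitrary, and there is no parity condition.

For covers that need not be Galois, we work on the fibre product itself. Under hypotheses of general position, Theorem 4.1 gives an exact height formula, and with it a second proof of unboundedness.

Several ingredients have appeared in special families. The identity $(u+1)(u^q+1)=(u+1)^{q+1}$ and its variants produce the explicit points of [U4], [CUV], [CHU], [B+] and [UV]. Ulmer [U3] obtained points from graphs of Frobenius in Berger's construction. Descent is used to prove independence in [U4] and [B+, Chap. 2]. Pries and Ulmer [PU] found a family of elliptic curves whose height pairing involves point counts. What is new here is the construction from an arbitrary cover, and the theorems that result from it.

Our results on ranks are lower bounds. We verify the BSD conjecture only for a subfamily (Proposition 3.3), and we do not obtain density in the moduli space of all curves of genus $g\ge3$.

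Section 1 introduces the curves and their points, and section 2 gives a criterion for independence. Theorem B is proved in section 3. Heights are computed in section 4. Theorem A is proved in section 5, independently of section 4.

## 1. The curves $C_n$ and their rational points

*In what follows, $K$ is the function field of a smooth, projective, geometrically connected curve $B$ over a finite field $\mathbb F_q$ of characteristic $p$.*

For $n\ge1$ we write $Q=q^n$ and $K_n=K\mathbb F_Q$, so that $[K_n:K]=n$. A *curve over $K$* is smooth, projective and geometrically connected. Implied constants may depend on the fixed data, but never on $n$.

### 1.1. Frobenius twists

For a variety or rational function $Z$ over $K$, let $Z^{(n)}$ be its base change along the map $c\mapsto c^Q$ of $K$. If $X$ is defined over $\mathbb F_q$, a point of $X(\overline K)$ is *constant* when it lies in $X(\overline{\mathbb F}_q)$.

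Two nonconstant elements $a,a'\in\overline K$ are *unrelated* if $a'\ne a^{q^k}$ for all $k\in\mathbb Z$. In a finite extension of $K$ containing $a$ and $a'$, one has $\deg(a^q)=q\deg a$. Hence $a'=a^{q^k}$ holds for at most one $k$, and distinct Galois conjugates are unrelated.

The branch points of $Y^{(n)}\to X$ are the Frobenius images of those of $Y\to X$. The same comparison of degrees shows that, *if $Y$ has no constant branch point, the two branch loci are disjoint for large $n$.*

### 1.2. Galois covers

Let $Y$ be a curve over $K$ of genus $g_Y$, and let $G\subseteq\operatorname{Aut}_K(Y)$ be a finite group with $Y/G=\mathbb P^1_K$. Write $e_a$ for the ramification index above a geometric point $a$. Define $C_n$ as in the introduction, with its map $x:C_n\to\mathbb P^1$.

**Proposition 1.1 –** *Assume that $Y$ has no constant branch point. For large $n$:*

1. *$C_n$ is a curve over $K$, of genus $2g_Y+|G|-1$;*
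2. *above a branch point $a$ of $Y$, all geometric points of $C_n$ have ramification index $e_a$;*
3. *for every $d\in\mathbb F_Q$ there is a point $P_d\in C_n(K_n)$ with $x(P_d)=d$.*

*Proof:* Take $n$ so large that the branch loci are disjoint, and put $W=Y\times_{\mathbb P^1}Y^{(n)}$. Near each of its points, $W$ is étale over $Y$ or over $Y^{(n)}$, so it is smooth. The two Galois extensions of $\overline K(x)$ intersect in an unramified extension, which must be trivial. Hence $W$ is geometrically connected.

Every inertia group of the $(G\times G)$-cover $W\to\mathbb P^1$ lies in $G\times1$ or in $1\times G$. So the diagonal acts freely and $W\to C_n$ is étale. This proves that $C_n$ is a curve over $K$, and gives (2).

The different of $Y\to\mathbb P^1$ has degree $\delta=2g_Y-2+2|G|$. That of $W\to\mathbb P^1$ has degree $2|G|\delta$, so that of $C_n\to\mathbb P^1$ has degree $2\delta$. The Riemann–Hurwitz formula gives the genus.

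The relative Frobenius $F:Y\to Y^{(n)}$ is a $G$-equivariant $K$-morphism which covers $x\mapsto x^Q$. Let $d\in\mathbb F_Q$. Since $d$ is not a branch point, the fibre of $Y$ above $d$ is a single $G$-orbit in $Y(K^{\rm sep})$. For $y$ in this fibre, the pair $(y,Fy)$ lies on $W$, because $d^Q=d$. Its image $P_d$ in $C_n$ is independent of $y$, and is therefore fixed by $\operatorname{Gal}(K^{\rm sep}/K_n)$. $\square$

### 1.3. Double covers

For double covers we use equations, which also allows $Y$ to ramify at $\infty$.

Suppose that $p$ is odd. Let $f\in K[x]$ be separable of degree $g+1\ge2$, with no constant root. For large $n$, the equation
$$C_n:\quad y^2=f(x)\,f^{(n)}(x)\tag{1.1}$$
defines a curve of genus $g$. For $d\in\mathbb F_Q$ we have $f^{(n)}(d)=f(d)^Q$, which gives the point
$$P_d=\big(d,\ f(d)^{(Q+1)/2}\big)\in C_n(K_n).$$

Suppose that $p=2$. Let
$$h(x)=r_0x+\sum_{i=1}^s\frac{r_i}{x-a_i},$$
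where the $a_i\in K$ are distinct and nonconstant, $r_1,\dots,r_s\in K^\times$, and $r_0\in K$ is zero or nonconstant. Consider
$$C_n:\quad y^2+y=h(x)+h^{(n)}(x).\tag{1.2}$$
For large $n$, the right-hand side has $2s$ poles if $r_0=0$ and $2s+1$ otherwise, all simple. So $C_n$ is a curve of genus $2s-1$ or $2s$ respectively, and the fibre above each pole is twice a $K$-rational point. For $d\in\mathbb F_Q$ we have the point
$$P_d=\big(d,\ h(d)+h(d)^2+h(d)^4+\dots+h(d)^{Q/2}\big)\in C_n(K_n).$$

## 2. Independence of points above constant values

In this section we fix a prime $\ell$, a nonconstant $a\in\overline K$, and a point $a'$ which is either $\infty$ or a nonconstant element unrelated to $a$. Put $L=K(a,a')$. *If $\ell=p$, we assume that $a$ and $a'$ are not $p$-th powers in $L$.* When $a'=\infty$, all factors and conditions involving $a'$ are to be omitted.

### 2.1. Values of irreducible polynomials

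Let $\Pi_n$ be the set of monic irreducible polynomials of degree $n$ over $\mathbb F_q$. It has $q^n/n+O(q^{n/2})$ elements. For $\pi\in\Pi_n$, put
$$\xi_\pi:=\pi(a)/\pi(a')\in L^\times .$$

**Lemma 2.1 –** *The $\xi_\pi$ span a subspace of $L^\times/L^{\times\ell}$ of dimension at least $q^n/(2n)-O(q^{n/2})$ over $\mathbb F_\ell$.*

*Proof:* Let $i$ and $i'$ be the inseparable degrees of $L$ over $\mathbb F_q(a)$ and $\mathbb F_q(a')$. By our assumptions, both are prime to $\ell$. There is a finite set $Z$ of places of $L$ outside which $a,a'$ are integral and the ramification indices over these two subfields are $i,i'$.

Let $w\notin Z$. Then $w(\pi(a))=0$ for all $\pi\in\Pi_n$ with at most one exception, for which the value is $i$. The same holds for $a'$, with the value $i'$.

Call $\pi$ *bad* if some zero of $\pi(a)$ lies in $Z$ or is a zero of $\pi(a')$. At a common zero, the residues of $a$ and $a'$ are both roots of $\pi$. Such a place is therefore a zero of one of the functions
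$$a'-a^{q^k},\qquad a-(a')^{q^k}\qquad(0\le k\le n/2).$$
These functions are nonzero because $a$ and $a'$ are unrelated, and their degrees are $O(q^k)$. Each place accounts for at most one $\pi$. So there are $O(q^{n/2})$ bad polynomials.

For each of the $m$ remaining polynomials $\pi$, choose a zero $w$ of $\pi(a)$, and define a linear form on $\mathbb F_\ell^{\Pi_n}$ by
$$\lambda_\pi(c)=\sum_{\rho\in\Pi_n}c_\rho\,w(\xi_\rho).$$
This form involves the coordinate $c_\pi$ with the nonzero coefficient $i$, and it involves at most one other coordinate.

Extract from the $\lambda_\pi$ a basis of their span. Together, its members must involve all $m$ coordinates $c_\pi$, so there are at least $m/2$ of them. All the $\lambda_\pi$ factor through the map $c\mapsto\prod_\rho\xi_\rho^{c_\rho}\in L^\times/L^{\times\ell}$. This map thus has rank at least $m/2$. $\square$

### 2.2. A descent

**Proposition 2.2 –** *Let $C$ be a curve over $K$ of genus $g$, with a nonconstant map $x:C\to\mathbb P^1$. Assume that:*

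1. *the divisor of $\varphi=(x-a)/(x-a')$ on $C_L$ is $\ell E$ for some divisor $E$ on $C_L$;*
2. *above every $d\in\mathbb F_Q$ there is a point of $C(K_n)$.*

*Then*
$$\operatorname{rank}\operatorname{Jac}(C)(K)\ge\frac{q^n}{2n}-O(q^{n/2})-2g,$$
*where the implied constant depends only on $K$, $a$ and $a'$.*

*Proof:* For $\pi\in\Pi_n$, choose a point of $C(K_n)$ above a root of $\pi$, and let $D_\pi$ be the sum of its $n$ conjugates. This is a divisor over $K$ with exactly one geometric point above each root of $\pi$. It is disjoint from the divisor of $\varphi$. Up to a sign independent of $\pi$, we have $\varphi(D_\pi)=\xi_\pi$.

Let $\Lambda\subseteq\operatorname{Jac}(C)(K)$ be generated by the classes of the divisors $D_\pi-D_{\pi'}$. Suppose that a combination $D=\sum c_\pi D_\pi$ has trivial class. Then $D=\operatorname{div}\psi$ for some $\psi\in K(C)^\times$, and Weil reciprocity gives
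$$\varphi(D)=\psi(\operatorname{div}\varphi)=\psi(E)^\ell\in L^{\times\ell}.$$
Hence evaluation of $\varphi$ defines a homomorphism $\Lambda/\ell\Lambda\to L^\times/L^{\times\ell}$. Its image is spanned by the ratios $\xi_\pi/\xi_{\pi'}$, so it has codimension at most $1$ in the space of Lemma 2.1. Finally,
$$\dim_{\mathbb F_\ell}\Lambda/\ell\Lambda=\operatorname{rank}\Lambda+\dim_{\mathbb F_\ell}\Lambda[\ell]\le\operatorname{rank}\Lambda+2g .\qquad\square$$

## 3. Unbounded rank for $\{C_n\}_{n\ge1}$

### 3.1. Proof of Theorem B

Let $\ell\ne p$ divide $e_a$ and $e_{a'}$. By Proposition 1.1(2), the multiplicities of $\operatorname{div}\varphi$ over $\overline K$ are divisible by $\ell$. They differ from the multiplicities over $L$ by powers of $p$, so the latter are divisible by $\ell$ too. This is hypothesis (1) of Proposition 2.2. Hypothesis (2) is Proposition 1.1(3). Since the genus is independent of $n$, the theorem follows. $\square$

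For the curves of §1.3, the same argument gives the following.

**Theorem 3.1 –** *One has*
$$\operatorname{rank}\operatorname{Jac}(C_n)(K)\ge \frac{q^n}{2n}-O(q^{n/2})$$
*in each of these cases:*

* *(a) $p$ is odd, $C_n$ is given by (1.1), and $f$ has two unrelated roots;*
* *(b) $p=2$, $C_n$ is given by (1.2), and $a_1,a_2$ are unrelated nonsquares of $K$;*
* *(c) $p=2$, $C_n$ is given by (1.2), $r_0\neq0$, and $a_1$ is not a square in $K$.*

*Proof:* Apply Proposition 2.2 with $\ell=2$. For $(a,a')$ take, respectively, the two roots, the pair $(a_1,a_2)$, and the pair $(a_1,\infty)$. In each case, the fibres above $a$ and $a'$ are twice an $L$-rational point. $\square$

**Remark 3.2 –** The constant $1/2$ cannot be improved in general. For $f=x^2-t$ over $\mathbb F_q(t)$, the curve $C_n$ is isogenous to $y^2=z(z-t)(z-t^Q)$, a twist of a Legendre curve studied in [CHU]. Its conductor has degree $Q+O(1)$. Brumer's bound [Br, Prop. 6.9] therefore limits its rank to $(1+o(1))\,q^n/(2n)$.

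### 3.2. A subfamily satisfying the BSD conjecture

**Proposition 3.3 –** *Let $p$ be odd and $K=\mathbb F_q(t)$. Let $\phi=f_0/f_1\in\mathbb F_q(x)$ be any separable rational function of degree $g+1\ge2$, written in lowest terms, and take $f=f_0-tf_1$ in (1.1). For large $n$, the Jacobian of $C_n$ satisfies the BSD conjecture and has rank at least $q^n/(2n)-O(q^{n/2})$.*

*Proof:* The polynomial $f$ is separable and irreducible over $K$, and its roots are nonconstant. They are unrelated by §1.1, so Theorem 3.1(a) applies.

Adjoin to $K(C_n)$ an element $w$ with $w^Q=x$. Then $\phi(x)-t^Q=(\phi(w)-t)^Q$, so that
$$s:=\frac{y}{f_1(x)\,(\phi(w)-t)^{(Q+1)/2}}\qquad\text{satisfies}\qquad s^2=\frac{\phi(w)^Q-t}{\phi(w)-t}.$$
Solving for $t$ shows that $K(C_n)\subseteq\mathbb F_q(w,s)$. A regular model of $C_n$ is thus dominated by $\mathbb P^1\times\mathbb P^1$.

A surface over $\mathbb F_q$ dominated by a product of curves satisfies the Tate conjecture. For a surface fibred over a curve, that conjecture is equivalent to the BSD conjecture for the Jacobian of the generic fibre. See [U5] for both statements. $\square$

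## 4. Heights on fibre products

We now drop the Galois hypothesis, and replace $\mathbb P^1$ by any smooth, projective, geometrically connected curve $X/\mathbb F_q$.

### 4.1. The setting

Let $\mathcal Y$ be a smooth, projective, geometrically connected surface over $\mathbb F_q$, with a finite separable morphism
$$\nu=(x,\tau):\mathcal Y\to X\times B$$
of degree $N\ge2$. Write $\mathcal Y^d=x^{-1}(d)$ and $\mathcal Y_b=\tau^{-1}(b)$, and let $Y/K$ be the generic fibre of $\tau$. We make two assumptions.

**(H1)** The set $\Sigma$ of points at which $x$ or $\tau$ is not smooth is finite. The cover $Y\to X_K$ is ramified and has no constant branch point.

**(H2)** There is a dense open subset $B^\circ\subseteq B$ such that, for $b,b'\in B^\circ(\overline{\mathbb F}_q)$, the curve $\mathcal Y_b\times_X\mathcal Y_{b'}$ is irreducible if $b\neq b'$ and has two irreducible components if $b=b'$.

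For example, (H2) holds if $X=\mathbb P^1$, $p$ is odd, and, for $b\in B^\circ$, the covers $\mathcal Y_b\to X$ are connected, simply branched, and have pairwise distinct branch loci. Indeed, their monodromy group is $S_N$, which is doubly transitive and is normally generated by any transposition. A nontrivial Galois subcover of the Galois closure therefore ramifies at every branch point. So the Galois closures for distinct $b$ are linearly disjoint.

We shrink $B^\circ$ so that it avoids $\tau(\Sigma)$. Let $R$ be the ramification divisor of $\nu$, and put
$$\alpha=R\cdot\mathcal Y^d,\qquad\beta=R\cdot\mathcal Y_b .$$
Both are positive, since by (H1) a component of $R$ dominates $X$ and $B$.

Set $\mathcal D=X(\mathbb F_Q)\smallsetminus x(\Sigma)$ and $\mathcal E=B^\circ(\mathbb F_Q)$. For $d\in\mathcal D$ and $b\in\mathcal E$, define
$$T(d,b):=\#\{y\in\mathcal Y(\mathbb F_Q):\nu(y)=(d,b)\}-1 .$$
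Finally, let $W_n=Y\times_XY^{(n)}$. For $d\in\mathcal D$, the pairs $(y,Fy)$ with $x(y)=d$ form a divisor $H_d$ of degree $N$ on $W_n$, defined over $K_n$.

**Theorem 4.1 –** *For large $n$, $W_n$ is a curve over $K$ whose genus is independent of $n$, and the following hold.*

1. *There is a subspace $U\subseteq\mathbb Q^{\mathcal D}$ of codimension $O(1)$, consisting of vectors of sum zero, on which the Néron–Tate height (without the factor $\log q$) is*
$$\hat h\Big(\sum_du_dH_d\Big)=\alpha Q\sum_{d\in\mathcal D}u_d^2-\frac1\beta\sum_{b\in\mathcal E}\Big(\sum_{d\in\mathcal D}u_dT(d,b)\Big)^2.$$
2. *One has*
$$\operatorname{rank}\operatorname{Jac}(W_n)(K)\ge\Big(1-\frac1{\alpha\beta}\Big)\frac{q^n}{n}-O(q^{n/2}).$$

### 4.2. Intersection numbers

Write $F$ also for the $Q$-th power Frobenius endomorphism of a variety over $\mathbb F_q$. We work over $\overline{\mathbb F}_q$ on the surface
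$$\mathcal W=\{(y,y')\in\mathcal Y\times\mathcal Y:\ x(y)=x(y'),\ \ F(\tau(y))=\tau(y')\}.$$
The map $\nu\circ\mathrm{pr}_1$ makes $\mathcal W$ finite and flat of degree $N^2$ over $X\times B$. Its fibre above $b\in B$ is $\mathcal Y_b\times_X\mathcal Y_{Fb}$, and its generic fibre is $W_n$. By (H2), $W_n$ is geometrically irreducible, and so is $\mathcal W$.

Since $F$ has zero differential, the two local equations of $\mathcal W$ have differentials $(dx_y,-dx_{y'})$ and $(0,-d\tau_{y'})$. These are independent when $y,y'\notin\Sigma$. Thus $\mathcal W$ is smooth outside a finite set, and it is smooth along the curves
$$H_d=\{(y,Fy):y\in\mathcal Y^d\}\quad(d\in\mathcal D),\qquad V_b=\{(y,y):y\in\mathcal Y_b\}\quad(b\in\mathcal E).$$
The $H_d$ are pairwise disjoint, as are the $V_b$.

**Lemma 4.2 –** *One has $H_d^2=-\alpha Q$, $\ V_b^2=-\beta$ and $H_d\cdot V_b=T(d,b)+1$.*

*Proof:* Where the two equations are transverse, the normal bundle of $\mathcal W$ in $\mathcal Y\times\mathcal Y$ is $\mathrm{pr}_2^*\nu^*T_{X\times B}$. The canonical class there is
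$$K_{\mathcal W}=\mathrm{pr}_1^*K_{\mathcal Y}+\mathrm{pr}_2^*R .$$
Let $\Gamma$ be $H_d$ or $V_b$. Then $\mathrm{pr}_1$ maps $\Gamma$ isomorphically onto a smooth curve of self-intersection $0$. Comparing the adjunction formulas on $\mathcal W$ and $\mathcal Y$ gives $\Gamma^2=-\Gamma\cdot\mathrm{pr}_2^*R$. Hence
$$V_b^2=-\mathcal Y_b\cdot R=-\beta,\qquad H_d^2=-\mathcal Y^d\cdot F^*R=-\alpha Q .$$

The scheme $H_d\cap V_b$ lies in the intersection of the diagonal with the graph of $F$, which is finite and reduced. Its points are the $y\in\mathcal Y(\mathbb F_Q)$ above $(d,b)$. $\square$

### 4.3. Proof of Theorem 4.1

For large $n$, the branch loci of $Y$ and $Y^{(n)}$ are disjoint. As in Proposition 1.1, $W_n$ is then smooth and its genus is independent of $n$.

Let $\widetilde{\mathcal W}$ be a resolution of $\mathcal W$ which is an isomorphism over the smooth locus. We use the standard description of heights [Sh]: if a $\mathbb Q$-divisor $D$ on $\widetilde{\mathcal W}$ is orthogonal to all components of the fibres over $B$, then its class on the generic fibre has height $-D^2$.

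For vectors $u,v$, write $H_u=\sum u_dH_d$ and $V_v=\sum v_bV_b$. The fibres of $\mathcal W$ above $B\smallsetminus B^\circ$ have $O(1)$ components in total. Let $U$ be the space of vectors $u$ of sum zero such that $H_u$ is orthogonal to these components. The exceptional curves of the resolution meet no $H_d$ or $V_b$, so they impose no further condition.

Let $u\in U$ and put $v=\beta^{-1}T^{\mathsf t}u$. By Lemma 4.2, the divisor $H_u+V_v$ is orthogonal to every $V_b$. It has degree zero on every fibre. By (H2), the fibre above $b\in B^\circ$ is irreducible unless $b\in\mathcal E$, in which case it has just one component besides $V_b$. So $H_u+V_v$ is orthogonal to all fibre components, and
$$\hat h(H_u)=-(H_u+V_v)\cdot H_u=\alpha Q\|u\|^2-\beta^{-1}\|T^{\mathsf t}u\|^2 .$$
This proves (1).

Let $\sigma$ be the $q$-th power Frobenius. It has $Q/n+O(Q^{1/2})$ orbits on each of $\mathcal D$ and $\mathcal E$, and $T(\sigma d,\sigma b)=T(d,b)$. Invariant vectors give divisors over $K$, so we obtain a map
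$$U\cap(\mathbb Q^{\mathcal D})^\sigma\longrightarrow\operatorname{Jac}(W_n)(K)\otimes\mathbb Q$$
whose source has dimension $Q/n+O(Q^{1/2})$. Let $\kappa$ be the dimension of its kernel. By (1), every $u$ in the kernel satisfies $\|T^{\mathsf t}u\|^2=\alpha\beta Q\|u\|^2$.

Let $T_0:(\mathbb R^{\mathcal E})^\sigma\to(\mathbb R^{\mathcal D})^\sigma$ be the restriction of $T$, and put $S=T^{\mathsf t}T$. Summing over an orthonormal basis of the real span of the kernel gives
$$\alpha\beta Q\,\kappa\ \le\ \operatorname{Tr}(T_0T_0^{*})=\operatorname{Tr}(T_0^{*}T_0)=\frac1n\sum_{k=0}^{n-1}\sum_{b\in\mathcal E}S(b,\sigma^kb).\tag{4.1}$$
Expanding the product that defines $S$, we find
$$S(b,b')=\#(\mathcal Y_b\times_X\mathcal Y_{b'})(\mathbb F_Q)-\#\mathcal Y_b(\mathbb F_Q)-\#\mathcal Y_{b'}(\mathbb F_Q)+\#X(\mathbb F_Q)+O(1).$$
By (H2), all these curves are geometrically irreducible, except for the first when $b=b'$. In that case one of its two components is the diagonal, so both are defined over $\mathbb F_Q$. The curves vary in bounded families, so Weil's estimate gives, uniformly,
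$$S(b,b')=Q\,\delta_{b,b'}+O(Q^{1/2}).$$

By Burnside's lemma, the right-hand side of (4.1) is therefore $Q$ times the number of orbits on $\mathcal E$, plus $O(Q^{3/2})$. It follows that
$$\kappa\le\frac{Q}{\alpha\beta\, n}+O(Q^{1/2}),$$
which proves (2). $\square$

**Remark 4.3 –** Let $p$ be odd, and let $\mathcal Y$ be the double cover $y^2=f(x,t)$ of $\mathbb P^1\times\mathbb P^1$, branched along a smooth curve of positive even degrees $\beta$ in $x$ and $\alpha$ in $t$. Hypotheses (H1) and (H2) hold if both projections of this curve are separable and the roots of $f(\cdot,t)$ generically determine $t$. The entries of $T$ are then the quadratic characters of the values $f(d,b)$.

Here $\operatorname{Jac}(W_n)$ is isogenous to $\operatorname{Jac}(Y)^2\times\operatorname{Jac}(C_n)$. For such $f$, Theorem 4.1 thus improves the constant $1/2$ of Theorem 3.1 to $1-1/(\alpha\beta)$.

## 5. Density of the curves with large rank

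Fix $t\in K\smallsetminus K^p$ and put $e=g+1$. For an integer $M>1$, let
$$z_M=\big(t^{M},t^{M^2},\dots,t^{M^e}\big)\in K^e .$$

**Lemma 5.1 –** *Let $\mathcal M$ be an infinite set of integers greater than $1$. For each $M\in\mathcal M$, let $\mathcal N_M$ be an infinite set of positive integers. The points $(z_M,z_M^{(n)})$, with $M\in\mathcal M$ and $n\in\mathcal N_M$, are Zariski dense in $\mathbb A^{2e}_{\overline K}$.*

*Proof:* Let $\Phi(Z,Z')=\sum_\mu\Phi_\mu(Z)\,Z'^{\mu}$ be a polynomial over $\overline K$ vanishing at these points. Take $M\in\mathcal M$ with $M>\deg\Phi$. The polynomial
$$\Phi\big(z_M;\,u^{M},\dots,u^{M^e}\big)\in\overline K[u]$$
has the infinitely many roots $t^{q^n}$, so it is zero. The exponents $\sum_i\mu_iM^i$ are pairwise distinct. Hence $\Phi_\mu(z_M)=0$ for all $\mu$.

Suppose that some $\Phi_\mu=\sum_\lambda c_\lambda Z^\lambda$ is nonzero. Choose a valuation $v$ of $\overline K$ with $v(t)>0$. The nonzero terms of $\Phi_\mu(z_M)$ have valuations
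$$v(c_\lambda)+v(t)\sum_{i=1}^e\lambda_iM^i .$$
For distinct $\lambda$, the sums differ by nonzero multiples of $M$. For large $M$ these valuations are therefore pairwise distinct, so $\Phi_\mu(z_M)\ne0$. This is a contradiction. $\square$

*Proof of Theorem A:* We first define a family of curves $C(z,z')$ with $z,z'\in\mathbb A^e$.

If $p$ is odd, put $f_z=\prod_{i=1}^e(x-z_i)$, and let $C(z,z')$ be the curve $y^2=f_zf_{z'}$.

If $p=2$, name the coordinates of $z$ as follows:

* $z=(a_1,\dots,a_s,r_1,\dots,r_s)$ if $g=2s-1$, in which case $s\ge2$ and we set $r_0=0$;
* $z=(a_1,\dots,a_s,r_1,\dots,r_s,r_0)$ if $g=2s$.

Let $h_z$ be the corresponding function of §1.3, and let $C(z,z')$ be the curve $y^2+y=h_z+h_{z'}$.

Over a dense open subset $\Omega\subseteq\mathbb A^{2e}$, these curves are hyperelliptic of genus $g$. The resulting map $\Omega\to\mathcal H_g$ is dominant. This is clear for odd $p$. For $p=2$, the family contains every hyperelliptic curve with $g+1$ distinct branch points. These are the ordinary hyperelliptic curves, which are dense in $\mathcal H_g$ [PZ].

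Now let $M>1$ be prime to $p$. The coordinates of $z_M$ are nonconstant, pairwise unrelated, and not $p$-th powers in $K$. For large $n$, the curve $C(z_M,z_M^{(n)})$ is one of the curves $C_n$ of Theorem 3.1. Its Jacobian therefore has rank at least $r$ over $K$ for all $n\ge n_0(M,r)$.

By Lemma 5.1, the corresponding parameters are dense in $\Omega\otimes\overline K$. Their images are dense in $\mathcal H_g\otimes\overline K$. $\square$

**Remark 5.2 –** The largest degree of a parameter of $C(z_M,z_M^{(n)})$ is $H=M^{g+1}q^n\deg t$. Given $\varepsilon>0$, we may enlarge $n_0(M,r)$ so that every curve in the dense set has rank at least $H^{1-\varepsilon}$.
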